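\documentclass[reqno]{amsart}

\usepackage{amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}

\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title{Hopf type rigidity for outer length billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the outer length billiard around a smooth oval has no conjugate points if and only if the oval is an ellipse. Hence ellipses are the only totally integrable tables. For a centrally symmetric oval it is enough to exclude conjugate points on one side of a suitable invariant curve.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}
By a theorem of E.~Hopf \cite{H}, the absence of conjugate points forces a metric on the 2-torus to have zero curvature. The same is true for tori of every dimension \cite{BI}, and there are versions for magnetic flows and thermostats \cite{B2,AD,AMT,EM}. Bialy \cite{B1} carried Hopf's method over to convex billiards (see also \cite{W}). Here we apply it to the outer length billiard and determine all of its totally integrable tables.

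Let $\gamma$ be an {\it oval}, that is, a simple closed $C^\infty$ plane curve of positive curvature, and let $p(\alpha)$ be its support function. Denote by $L_\alpha$ the tangent line with outer normal $(\cos\alpha,\sin\alpha)$ and by $\gamma(\alpha)$ its point of tangency. Every point outside $\gamma$ is the intersection of two tangent lines $L_\alpha$ and $L_\beta$. This identifies the exterior of $\gamma$ with the cylinder
$$
\cA=\{(\alpha,\beta):0<\beta-\alpha<\pi\}/\,\mathbb Z(2\pi,2\pi).
$$
For $0<|\beta-\alpha|<\pi$ consider the circle that touches $\gamma$ externally at $\gamma(\alpha)$ and touches $L_\beta$ from the side on which $\gamma$ lies. Its radius is
\begin{equation}\label{radius}
r(\alpha,\beta)=\frac{p(\beta)-p(\alpha)\cos(\beta-\alpha)-p'(\alpha)\sin(\beta-\alpha)}{1+\cos(\beta-\alpha)}.
\end{equation}
The {\it outer length billiard map} $T:\cA\to\cA$ is given by
\begin{equation}\label{map}
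T(\alpha_0,\alpha_1)=(\alpha_1,\alpha_2),\qquad r(\alpha_1,\alpha_2)=r(\alpha_1,\alpha_0).
\end{equation}
Its periodic orbits are the circumscribed polygons of extremal perimeter. By an {\it invariant curve} we mean a graph $\Gamma=\{\beta=f(\alpha)\}\subset\cA$ of a continuous function such that $T(\Gamma)=\Gamma$. (By Birkhoff's theorem \cite{He}, every invariant simple closed curve surrounding $\gamma$ is such a graph.) The billiard is {\it totally integrable} if invariant curves foliate $\cA$.

Extremizing the perimeter or the area of inscribed or circumscribed polygons leads to four billiards \cite{AT}. For three of them the totally integrable tables are known. They are circles for the usual billiard \cite{B1}, and ellipses for the outer billiard \cite{B3} and for the symplectic billiard \cite{BB}. The outer length billiard is the fourth one. It was studied in \cite{AT,AET,BBF}, and ellipses are shown in \cite{BBF} to be totally integrable. The converse is the global form of the Birkhoff conjecture for this system, and to our knowledge it has remained open. In the other three cases each totally integrable table is taken to a circle by a transformation of the plane that respects the dynamics. No such reduction is available here, since $T$ is not affinely invariant. Moreover, the invariant area of $\cA$ is infinite.

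Write $T^j(\alpha_0,\alpha_1)=(\alpha_j,\alpha_{j+1})$. We say that $T$ {\it has no conjugate points} in an invariant set if $\partial\alpha_j/\partial\alpha_1\ne0$ on this set for all $j\ge1$, the derivative being taken with $\alpha_0$ fixed.

\begin{Theorem}\label{theorem A}
For the outer length billiard around an oval $\gamma$ the following are equivalent:
\begin{enumerate}
\item[(i)] $T$ has no conjugate points in $\cA$;
\item[(ii)] the union of the invariant curves is dense in $\cA$;
\item[(iii)] $\gamma$ is an ellipse.
\end{enumerate}
Moreover, the billiard is totally integrable if and only if $\gamma$ is an ellipse.
\end{Theorem}

No symmetry of $\gamma$ is assumed in this theorem. For centrally symmetric tables a part of the phase space suffices, as in the theorem of Bialy and Mironov \cite{BM} on the usual billiard.

\begin{Theorem}\label{theorem B}
Let $\gamma$ be a centrally symmetric oval and let $\Gamma=\{\beta=f(\alpha)\}$ be an invariant curve. Suppose that one of the following holds, where $f^4$ is the fourth iterate of $f$:
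\begin{enumerate}
\item[(a)] $f^4(\alpha)\ge\alpha+2\pi$ for all $\alpha$, and $T$ has no conjugate points between $\gamma$ and~$\Gamma$;
\item[(b)] $f^4(\alpha)\le\alpha+2\pi$ for all $\alpha$, and $T$ has no conjugate points outside $\Gamma$.
\end{enumerate}
Then $\gamma$ is an ellipse.
\end{Theorem}

The condition on $f$ in (a) holds if the rotation number of $\Gamma$ exceeds $1/4$, and that in (b) holds if it is less than $1/4$. Both hold if $\Gamma$ consists of 4-periodic points. A region foliated by invariant curves has no conjugate points, by Lemma \ref{curve} below.

We follow the plan that Assylbekov and Dairbekov \cite{AD} used for thermostats. They first change time so that all systems without conjugate points become equality cases of Hopf's inequality. They then integrate a measurable solution of the Riccati equation and split the result into terms of definite sign. For us the time change is a change of parameter on $\gamma$, determined by its width and described in Section 2. Section 3 contains the basic formulas for $T$. In Section 4 the absence of conjugate points is expressed through the second variation, by arguments that are standard for twist maps \cite{MMS,B1}. In Section 5 we integrate the discrete Riccati equation of \cite{B1} with a weight, a device that goes back to \cite{BM,B3}. Theorems \ref{theorem A} and \ref{theorem B} are proved in Sections 6 and 7.

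\section{Change of parameter on the table}
Throughout the paper we use the notation
$$
\omega=\beta-\alpha,\qquad \tau=\tan\frac\omega2,\qquad
\tau'=\frac{d\tau}{d\omega}=\frac1{1+\cos\omega}=\frac{\tau}{\sin\omega},
$$
$$
a=r(\alpha,\beta),\qquad b=r(\beta,\alpha).
$$
Thus $\alpha\circ T=\beta$ and $a\circ T=b$. Let $\overline\cA$ be the compact cylinder $0\le\omega\le\pi$. Its boundary circle $\omega=0$ corresponds to $\gamma$, and the circle $\omega=\pi$ to infinity. Let $\sigma(\alpha,\beta)=(\alpha+\pi,\beta+\pi)$.

Decompose the support function as
$$
p=w+q,\qquad w(\alpha+\pi)=w(\alpha),\qquad q(\alpha+\pi)=-q(\alpha),
$$
and put
$$
u=w^2,\qquad \rho=q+q''.
$$
The function $w$ is half the width of $\gamma$, so $w>0$. We introduce a new parameter $t$ on $\gamma$ by $dt=d\alpha/w(\alpha)$, together with the function
$$
\Phi(\alpha,a)=w(\alpha)\bigl(a+\rho(\alpha)\bigr).
$$
Then $dt\wedge d\Phi=d\alpha\wedge da$. We shall see that this form is invariant under $T$, so $\Phi$ is a momentum conjugate to $t$. Our main object is its increment
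\begin{equation}\label{G}
G=\Phi(\beta,b)-\Phi(\alpha,a).
\end{equation}
Both $a$ and $b$ grow like $(\pi-\omega)^{-2}$ at infinity, and $\Phi$ is chosen so that $G$ nevertheless tends to zero there. The role of the width at infinity was found in \cite{AET}.

Let $r[q]$ denote the expression \eqref{radius} with $q$ in place of $p$, and set
\begin{gather*}
\psi=\tfrac12\bigl(u'(\alpha)+u'(\beta)\bigr)-\bigl(u(\beta)-u(\alpha)\bigr)\cot\omega,\\
A=r[q](\alpha,\beta)+\rho(\alpha),\qquad B=r[q](\beta,\alpha)+\rho(\beta).
\end{gather*}

\begin{Lemma}\label{split}
We have $G=E+O$, where
$$
E=\tau\psi,\qquad O=w(\beta)B-w(\alpha)A,\qquad E\circ\sigma=E,\qquad O\circ\sigma=-O.
$$
The functions $\psi$, $A$, $B$ are smooth on $\overline\cA$. The function $\psi$ vanishes on $\partial\overline\cA$ together with its first derivatives, and
\begin{equation}\label{AB-boundary}
A=B=\rho(\alpha)\quad\text{for }\omega=0,\qquad A=B=0\quad\text{for }\omega=\pi.
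\end{equation}
Consequently $E$, $O$ and $G$ are smooth on $\overline\cA$ and vanish on $\partial\overline\cA$.
\end{Lemma}

\begin{proof}
Formula \eqref{radius} is linear in $p$. The contribution of $w$ to $w(\beta)b-w(\alpha)a$ is
$$
\frac{\bigl(u(\alpha)-u(\beta)\bigr)\cos\omega+\frac12\bigl(u'(\alpha)+u'(\beta)\bigr)\sin\omega}{1+\cos\omega}=\tau\psi,
$$
because the two products $w(\alpha)w(\beta)$ cancel. The remaining terms of \eqref{G} make up $O$. The behaviour under $\sigma$ follows from that of $w$ and $q$.

By Taylor's formula $\psi$ is smooth near $\omega=0$, and
\begin{equation}\label{Taylor}
\psi=\tfrac1{12}(u'''+4u')(\alpha)\,\omega^2+\mathrm O(\omega^3).
\end{equation}
Since $\psi$ is $\pi$-periodic in $\beta$, the same expansion holds near $\omega=\pi$, with $\omega-\pi$ in place of $\omega$.

The numerator of $r[q](\alpha,\beta)$ equals $\frac12\rho(\alpha)\omega^2+\mathrm O(\omega^3)$ near $\omega=0$, and it changes sign when $\beta$ is replaced by $\beta\pm\pi$. Hence $r[q]$ is smooth for $|\omega|\le\pi$, with
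$$
r[q](\alpha,\alpha)=0,\qquad r[q](\alpha,\alpha\pm\pi)=-\rho(\alpha).
$$
This gives \eqref{AB-boundary}. The last assertion follows, since $\tau$ has only a simple pole at $\omega=\pi$.
\end{proof}

\begin{Lemma}\label{ellipse}
If $\rho=0$ and $\psi$ vanishes near one of the boundary circles of $\overline\cA$, then $\gamma$ is an ellipse. Conversely, $\rho$, $\psi$ and $G$ vanish identically for every ellipse.
\end{Lemma}

\begin{proof}
The oval is an ellipse exactly when $q$ is a linear form and $u$ is a positive quadratic form in $(\cos\alpha,\sin\alpha)$. As $u>0$, this means that $\rho=0$ and $u'''+4u'=0$. So the first assertion follows from \eqref{Taylor} and its analogue at $\omega=\pi$. For the converse, substitution shows that $r[q]=0$ for $q=e^{\pm i\alpha}$, and that $\psi=0$ for $u=1$ and $u=e^{\pm2i\alpha}$.
\end{proof}

\section{Preliminaries on outer length billiards}
Most of this section is known \cite{AT,AET,BBF}; we derive it in the form that we need. Subscripts $\alpha$ and $\beta$ denote partial derivatives in the coordinates $(\alpha,\beta)$.

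The numerator $h=(1+\cos\omega)a$ in \eqref{radius} satisfies
$$
h_\alpha=-(p+p'')(\alpha)\sin\omega,\qquad h_\beta\sin\omega=(1+\cos\omega)(b+a\cos\omega).
$$
From these equalities, and from those obtained by interchanging $\alpha$ and $\beta$, we get
\begin{gather}
a_\beta=-b_\alpha=m,\qquad m:=\frac{a+b}{\sin\omega},\label{twist}\\
a_\alpha=-\tau\bigl((p+p'')(\alpha)+a\bigr),\qquad b_\beta=\tau\bigl((p+p'')(\beta)+b\bigr).\label{diagonal}
\end{gather}
Convexity plays no part in this calculation. We may therefore apply it to $q$, which gives
\begin{equation}\label{AB}
A_\beta=-B_\alpha,\qquad A_\alpha=\rho'(\alpha)-\tau A,\qquad B_\beta=\rho'(\beta)+\tau B.
\end{equation}

Geometrically, $h$ is the distance from $\gamma(\alpha)$ to $L_\beta$. Hence $a$, $b$ and $m$ are positive on $\cA$. Both $a$ and $b$ are smooth up to the circle $\omega=0$ and vanish on it, and both tend to infinity uniformly as $\omega\to\pi$. By \eqref{twist}, each of $(\alpha,a)$ and $(\beta,b)$ maps $\cA$ diffeomorphically onto $(\mathbb R/2\pi\mathbb Z)\times(0,\infty)$. So \eqref{map} defines a diffeomorphism $T$ that preserves each end of $\cA$. It also preserves the measure $\mu$ given by
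$$
d\alpha\wedge da=m\,d\alpha\wedge d\beta=d\beta\wedge db,
$$
and the sets $\{a\le C\}$ have finite measure. The function
$$
S(\alpha,\beta)=\bigl(p(\alpha)+p(\beta)\bigr)\tau-\int_\alpha^\beta p(s)\,ds
$$
satisfies
\begin{equation}\label{gen}
S_\alpha=-a,\qquad S_\beta=b,\qquad S_{\alpha\beta}=-m.
\end{equation}
Thus orbit segments are the critical points of the action $\sum S(\alpha_j,\alpha_{j+1})$ with fixed endpoints.

If $\Gamma=\{\beta=f(\alpha)\}$ is an invariant curve, then $f$ is a lift of a circle homeomorphism. It is increasing, because $f(\alpha+2\pi)=f(\alpha)+2\pi$. Both components of $\cA\setminus\Gamma$ are invariant, since $T$ preserves the ends.

From now on $\cU$ denotes either $\cA$ or a component of the complement of an invariant curve, and $\partial\cU$ is its boundary in $\overline\cA$. Each line $\alpha=\mathrm{const}$ or $\beta=\mathrm{const}$ meets $\cU$ in an interval. By Fubini's theorem,
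\begin{equation}\label{Stokes}
\iint_{\cU}(X_\alpha+Y_\beta)\,d\alpha\,d\beta=0
\end{equation}
for all $X,Y\in C^1(\overline\cA)$ that vanish on $\partial\cU$. If $F=\hat P-P$, then
$$
F_\alpha F_\beta=P_\alpha P_\beta+\hat P_\alpha\hat P_\beta-2P_\beta\hat P_\alpha+(FP_\beta)_\alpha-(FP_\alpha)_\beta.
$$
Therefore, whenever $P,\hat P\in C^\infty(\overline\cA)$ agree on $\partial\cU$,
\begin{equation}\label{difference}
\iint_{\cU}F_\alpha F_\beta\,d\alpha\,d\beta
=\iint_{\cU}\bigl(P_\alpha P_\beta+\hat P_\alpha\hat P_\beta-2P_\beta\hat P_\alpha\bigr)\,d\alpha\,d\beta.
\end{equation}

\section{Billiards without conjugate points}
Put $k=S_{\alpha\alpha}+S_{\beta\beta}\circ T^{-1}$. For $z=(\alpha_0,\alpha_1)$ let $H_N(z)$ be the symmetric tridiagonal matrix of the quadratic form
$$
\sum_{j=0}^{N-1}k(T^jz)\,y_j^2-2\sum_{j=0}^{N-2}m(T^jz)\,y_jy_{j+1}.
$$
This is the Hessian of the action with respect to $\alpha_0,\dots,\alpha_{N-1}$. In this section we prove

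\begin{Theorem}\label{definite}
The map $T$ has no conjugate points in $\cU$ if and only if $H_N(z)$ is positive definite for all $z\in\cU$ and all $N\ge1$.
\end{Theorem}

Differentiating \eqref{map}, we see that $y_j=\partial\alpha_j/\partial\alpha_1$ solves the {\it Jacobi equation}
$$
m(T^{j-1}z)\,y_{j-1}-k(T^jz)\,y_j+m(T^jz)\,y_{j+1}=0
$$
with $y_0=0$ and $y_1=1$. By induction,
\begin{equation}\label{det}
\frac{\partial\alpha_{N+1}}{\partial\alpha_1}=\frac{\det H_N(Tz)}{m(Tz)\cdots m(T^Nz)}.
\end{equation}

\begin{Lemma}\label{semi}
If $H_{N+1}(z)$ is positive semidefinite, then $H_N(z)$ is positive definite.
\end{Lemma}

\begin{proof}
Suppose that the form $H_N(z)$ vanishes at $(y_0,\dots,y_{N-1})$. Then the semidefinite form $H_{N+1}(z)$ vanishes at $(y_0,\dots,y_{N-1},0)$, so this vector lies in the kernel of $H_{N+1}(z)$. Reading the rows from the last one upwards and using $m>0$, we obtain $y_{N-1}=\dots=y_0=0$.
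\end{proof}

\begin{Lemma}\label{curve}
At every point of an invariant curve all the matrices $H_N$ are positive definite. In particular, $T$ has no conjugate points on the curve.
\end{Lemma}

\begin{proof}
Let the curve be $\beta=f(\alpha)$. Put
$$
\eta(\alpha)=r(\alpha,f(\alpha))=r(\alpha,f^{-1}(\alpha)),\qquad
W(\alpha,\beta)=S(\alpha,\beta)-\int_\alpha^\beta\eta(s)\,ds.
$$
By \eqref{gen} and \eqref{twist}, the derivative $W_\beta=r(\beta,\alpha)-r(\beta,f^{-1}(\beta))$ has the sign of $\beta-f(\alpha)$. Hence $c(\alpha):=W(\alpha,f(\alpha))$ is the minimum of $W(\alpha,\cdot)$. For $\tilde\alpha$ near $\alpha$ it follows that
$$
W(\tilde\alpha,f(\tilde\alpha))-W(\alpha,f(\tilde\alpha))\le c(\tilde\alpha)-c(\alpha)\le W(\tilde\alpha,f(\alpha))-W(\alpha,f(\alpha)).
$$
The derivative $W_\alpha=\eta(\alpha)-a$ is continuous and vanishes on the curve. So $c'=0$, and $c$ is a constant. Thus $S(\alpha,\beta)\ge c+\int_\alpha^\beta\eta$, with equality on the curve. Summing these inequalities, we see that orbit segments on the curve minimize the action with fixed endpoints. All $H_N$ are therefore positive semidefinite. It remains to apply Lemma \ref{semi} and \eqref{det}.
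\end{proof}

\begin{proof}[Proof of Theorem \ref{definite}]
By \eqref{det}, there are no conjugate points in $\cU$ exactly when all $H_N$ are nondegenerate on $\cU$. Assume this, and fix $N$. Since $\cU$ is connected, it suffices to find one point of $\cU$ at which $H_N$ is positive semidefinite. If $\cU$ is bounded by an invariant curve, Lemma \ref{curve} shows that any point close enough to the curve will do.

Let $\cU=\cA$. Minimize $\sum_{j=-1}^{N-1}S(\alpha_j,\alpha_{j+1})$ over the simplex
$$
0=\alpha_{-1}\le\alpha_0\le\dots\le\alpha_{N}=1.
$$
We have $S(x,x)=0$, and for $0\le x_1<x_2<x_3\le1$
$$
S(x_1,x_3)-S(x_1,x_2)-S(x_2,x_3)=\int_{x_1}^{x_2}\!\int_{x_2}^{x_3}m\,d\beta\,d\alpha>0.
$$
If two of the $\alpha_j$ coincide, we can thus lower the action by moving one of them into a nonempty gap. So the minimum is attained in the interior of the simplex. It is an orbit segment with positive semidefinite Hessian.
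\end{proof}

\section{Riccati equation}
In this section we assume that $T$ has no conjugate points in $\cU$. By Theorem \ref{definite}, the functions
$$
\nu_1=k,\qquad \nu_N(z)=\frac{\det H_N(z)}{\det H_{N-1}(Tz)}\quad(N\ge2)
$$
are continuous and positive on $\cU$. Expanding the determinant along the first row gives $\nu_{N+1}=k-m^2/(\nu_N\circ T)$. It follows by induction that the sequence $\nu_N$ decreases, and positivity of $\nu_{N+1}$ gives $\nu_N\circ T>m^2/k$. The limit is therefore a Borel function $\nu$ on $\cU$ that solves the {\it Riccati equation}
\begin{equation}\label{Riccati}
\nu+\frac{m^2}{\nu\circ T}=k,\qquad 0<\nu\le k.
\end{equation}

The next lemma is a discrete counterpart of the inequality furnished by Pestov's identity for geodesic flows \cite{PS}.

\begin{Lemma}\label{Pestov}
Let $\Psi(\alpha,a)$ be smooth on $(\mathbb R/2\pi\mathbb Z)\times[0,\infty)$ and equal to a constant for large $a$. If $F=\Psi(\beta,b)-\Psi(\alpha,a)$ vanishes on $\partial\cU$, then
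$$
\iint_{\cU}F_\alpha F_\beta\,d\alpha\,d\beta\le0.
$$
\end{Lemma}

\begin{proof}
Let $\zeta$ and $\xi$ be the derivatives of $\Psi$ with respect to its first and second arguments, evaluated at $(\alpha,a)$. Put $P=\Psi(\alpha,a)$, and denote composition with $T$ by a hat. Equation \eqref{Riccati} gives
$$
k\xi^2-2m\xi\hat\xi=\nu\xi^2-\hat\nu\hat\xi^2+\frac{(m\xi-\hat\nu\hat\xi)^2}{\hat\nu}.
$$
The functions $\xi$, $\zeta$, $\hat\xi$, $\hat\zeta$ are bounded and vanish outside a set $\{a\le C\}$. This set has finite measure, and $k$, $\hat k$ and the second derivatives of $S$ are bounded on it. So we may integrate term by term. Since $\cU$ and $\mu$ are invariant, we obtain
\begin{equation}\label{index}
\int_{\cU}Q\,d\mu\ge0,\qquad Q:=S_{\alpha\alpha}\xi^2-2m\xi\hat\xi+S_{\beta\beta}\hat\xi^2.
\end{equation}

By \eqref{gen},
$$
P_\alpha=\zeta-S_{\alpha\alpha}\xi,\qquad P_\beta=m\xi,\qquad
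\hat P_\alpha=-m\hat\xi,\qquad \hat P_\beta=\hat\zeta+S_{\beta\beta}\hat\xi,
$$
whence
$$
P_\alpha P_\beta+\hat P_\alpha\hat P_\beta-2P_\beta\hat P_\alpha=m\,(\xi\zeta-\hat\xi\hat\zeta-Q).
$$
Both $P$ and $\hat P$ are smooth on $\overline\cA$, so \eqref{difference} applies. As $d\mu=m\,d\alpha\,d\beta$, the terms $\xi\zeta$ and $\hat\xi\hat\zeta$ cancel after integration, and \eqref{index} yields the claim.
\end{proof}

We now pass to the unbounded momentum $\Phi$ of Section 2.

\begin{Lemma}\label{Hopf}
If $G$ vanishes on $\partial\cU$, then
$$
\iint_{\cU}G_\alpha G_\beta\,d\alpha\,d\beta\le0.
$$
\end{Lemma}

\begin{proof}
Choose $\chi\in C^\infty(\mathbb R)$ such that $\chi(s)=s$ for $s\le1$ and $\chi$ is constant for $s\ge2$. Take $\Psi=N\chi(\Phi/N)$ and write $P=\Phi(\alpha,a)$. The increment of $\Psi$ is
$$
F^N=G\,\theta_N,\qquad \theta_N=\int_0^1\chi'\Bigl(\frac{P+sG}{N}\Bigr)ds.
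$$
It vanishes on $\partial\cU$, so Lemma \ref{Pestov} applies to it. On each compact subset of $\cA$ we have $F^N=G$ for large $N$. By dominated convergence, it is enough to bound the gradient of $F^N$ in the coordinates $(\alpha,\beta)$ uniformly for large $N$.

The functions $\theta_N$ are uniformly bounded. By Lemma \ref{split}, $\nabla G$ is bounded and $|G|\le C(\pi-\omega)$. For large $N$ the gradient of $\theta_N$ vanishes outside the set $\{N/2\le P\le3N\}$, which lies close to the circle $\omega=\pi$. The function $(\pi-\omega)^2P$ is smooth on $\overline\cA$ and positive on that circle, so $|\nabla P|\le CP/(\pi-\omega)$ near it. Hence $|\nabla\theta_N|\le C'/(\pi-\omega)$ with $C'$ independent of $N$. Thus $G\,\nabla\theta_N$ is uniformly bounded, and so is $\nabla F^N$.
\end{proof}

\section{Proof of Theorem \ref{theorem A}}
\subsection{Necessity}
If (ii) holds, then all $H_N$ are positive semidefinite on $\cA$, by Lemma \ref{curve} and continuity. Lemma \ref{semi} and \eqref{det} then give (i).

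Assume (i). By Lemma \ref{split} we may apply Lemma \ref{Hopf} with $\cU=\cA$. The mixed products $E_\alpha O_\beta$ and $O_\alpha E_\beta$ change sign under $\sigma$, so their integrals vanish. We are left with
\begin{equation}\label{integrated}
\iint_{\cA}E_\alpha E_\beta\,d\alpha\,d\beta+\iint_{\cA}O_\alpha O_\beta\,d\alpha\,d\beta\le0.
\end{equation}
We will show that both integrals are nonnegative for every oval.

We begin with $E=\tau\psi$. Differentiating the definition of $\psi$, we find
$$
\psi_{\alpha\beta}=-\frac{u'(\alpha)+u'(\beta)}{\sin^2\omega}+\frac{2\bigl(u(\beta)-u(\alpha)\bigr)\cos\omega}{\sin^3\omega}
=-\frac{2\psi}{\sin^2\omega}.
$$
So $\tau^2\psi\psi_{\alpha\beta}=-2(\tau'\psi)^2$, and
\begin{align*}
E_\alpha E_\beta&=\tau^2\psi_\alpha\psi_\beta+\tau\tau'\psi(\psi_\alpha-\psi_\beta)-(\tau'\psi)^2\\
&=\tfrac12(\tau^2\psi\psi_\beta)_\alpha+\tfrac12(\tau^2\psi\psi_\alpha)_\beta-\tau^2\psi\psi_{\alpha\beta}-(\tau'\psi)^2\\
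&=\tfrac12(\tau^2\psi\psi_\beta)_\alpha+\tfrac12(\tau^2\psi\psi_\alpha)_\beta+(\tau'\psi)^2.
\end{align*}
By Lemma \ref{split}, $\tau^2\psi$ is smooth on $\overline\cA$, and $\psi_\alpha$, $\psi_\beta$ vanish on $\partial\overline\cA$. Hence \eqref{Stokes} gives
\begin{equation}\label{even}
\iint_{\cU}E_\alpha E_\beta\,d\alpha\,d\beta=\iint_{\cU}(\tau'\psi)^2\,d\alpha\,d\beta
\qquad\text{whenever }\psi=0\text{ on }\partial\cU.
\end{equation}
In particular, this holds for $\cU=\cA$.

Next, write $O=\hat P-P$, where now $P=w(\alpha)A$ and $\hat P=w(\beta)B$. These functions are smooth on $\overline\cA$ and agree on its boundary, so we can use \eqref{difference}. By \eqref{AB},
$$
-2P_\beta\hat P_\alpha=2w(\alpha)w(\beta)A_\beta^2,
$$
and
\begin{align*}
P_\alpha P_\beta&=\bigl(\tfrac12ww'A^2+w^2\rho'A-\tfrac12w^2\tau A^2\bigr)_\beta+\tfrac12w^2\tau'A^2,\\
\hat P_\alpha\hat P_\beta&=\bigl(\tfrac12ww'B^2+w^2\rho'B+\tfrac12w^2\tau B^2\bigr)_\alpha+\tfrac12w^2\tau'B^2.
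\end{align*}
Here $w$, $w'$, $\rho'$ are evaluated at $\alpha$ in the first line and at $\beta$ in the second. By \eqref{AB-boundary}, both expressions in parentheses vanish for $\omega=\pi$, and for $\omega=0$ both are equal to
$$
\kappa=\tfrac12ww'\rho^2+w^2\rho\rho'.
$$
Integration over $\alpha<\beta<\alpha+\pi$ in the first line produces the boundary term $-\kappa(\alpha)$. Integration over $\beta-\pi<\alpha<\beta$ in the second produces $\kappa(\beta)$. These terms cancel after the remaining integration, and we arrive at
\begin{equation}\label{odd}
\iint_{\cA}O_\alpha O_\beta\,d\alpha\,d\beta
=\iint_{\cA}\Bigl\{2w(\alpha)w(\beta)A_\beta^2+\frac{\tau'}2\bigl(w(\alpha)^2A^2+w(\beta)^2B^2\bigr)\Bigr\}\,d\alpha\,d\beta.
\end{equation}

Since $w>0$ and $\tau'>0$, relations \eqref{integrated}, \eqref{even} and \eqref{odd} force $\psi=0$ and $A=0$. Then $\rho=0$ by \eqref{AB-boundary}, and $\gamma$ is an ellipse by Lemma \ref{ellipse}. Thus (i) implies (iii).

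\subsection{Sufficiency}
This direction is proved in \cite{BBF}, and it also follows from Section 2. For an ellipse, Lemma \ref{ellipse} gives $\rho=0$ and $G=0$, so $w(\alpha)a$ is a first integral of $T$. By \eqref{twist}, its level sets $a=c/w(\alpha)$, $c>0$, are invariant curves, and they foliate $\cA$. Hence the billiard is totally integrable. Since total integrability implies (ii), the proof is complete.

\section{Proof of Theorem \ref{theorem B}}
Place the origin at the centre of $\gamma$. Then $p=w$, $G=E$, and $\sigma$ commutes with $T$. Let $\cV_0$ consist of $\Gamma$ and the component of $\cA\setminus\Gamma$ in which conjugate points are excluded, and let $\cV=\cV_0\cup\sigma\cV_0$. The set $\cV$ is closed in $\cA$ and invariant under $T$ and $\sigma$. It meets each line $\alpha=\mathrm{const}$ in an interval, adjacent to $\omega=0$ in case (a) and to $\omega=\pi$ in case (b). By Theorem \ref{definite}, Lemma \ref{curve} and \eqref{det},
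\begin{equation}\label{monotone}
\partial\alpha_j/\partial\alpha_1>0\quad\text{on }\cV,\qquad j\ge1.
\end{equation}
We first find an invariant curve whose orbits are circumscribed parallelograms.

\begin{Lemma}\label{parallelogram}
The set $\Gamma_*=\{(\alpha_0,\alpha_1)\in\cV:\alpha_2=\alpha_0+\pi\}$ is an invariant curve.
\end{Lemma}

\begin{proof}
Put $D=\alpha_2-\alpha_0-\pi$. This function tends uniformly to $-\pi$ as $\omega\to0$ and to $\pi$ as $\omega\to\pi$. Its values at the points of $\Gamma$ and $\sigma\Gamma$ with first coordinate $\alpha$ are
$$
f^2(\alpha)-\alpha-\pi\qquad\text{and}\qquad f^2(\alpha+\pi)-\alpha-2\pi.
$$
If both are negative, then $f^4(\alpha)<f^2(\alpha+\pi)<\alpha+2\pi$, which is impossible in case (a). In the same way, they cannot both be positive in case (b). So $D$ has a zero in $\cV$ on each line $\alpha=\mathrm{const}$, and this zero is unique by \eqref{monotone}. Thus $\Gamma_*$ is a compact graph, that is, the graph of a continuous function. The set $\cN=\{z\in\cV:D(z)<0\}$ is the part of $\cV$ between $\gamma$ and $\Gamma_*$, and $\mu(\cN)<\infty$.

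We claim that if $z\in T^{-1}\cN\setminus\cN$, then $T^jz\in\cN$ for all $j\ge1$. Let $(\alpha_j)$ be the orbit of $z$. The sequence $\alpha_j'=\alpha_{j+2}-\pi$ is also an orbit in $\cV$, and $D(T^jz)=\alpha'_j-\alpha_j$. By assumption,
$$
\alpha_0\le\alpha_0'<\alpha_1'<\alpha_1.
$$
Let $(\alpha_j'')$ be the orbit of $(\alpha_0,\alpha_1')$. This point belongs to $\cV$. In case (a) this follows from $\alpha_1'<\alpha_1$, and in case (b) from $\alpha_0\le\alpha_0'$ and the monotonicity of $f$. By \eqref{monotone}, $\alpha_j''<\alpha_j$ for $j\ge1$. On the other hand, $\alpha_0''\le\alpha_0'$ and $\alpha_1''=\alpha_1'$, so $\alpha_2'\le\alpha_2''$ by \eqref{map} and \eqref{twist}. Applying \eqref{monotone} to the points $(\alpha_1',\alpha_2')$ and $(\alpha_1'',\alpha_2'')$, we get $\alpha_j'\le\alpha_j''$ for $j\ge1$. Hence $\alpha_j'<\alpha_j$ for $j\ge1$, as claimed.

It follows that the forward images of $T^{-1}\cN\setminus\cN$ are pairwise disjoint subsets of $\cN$, so this set has measure zero. Since $\mu(T^{-1}\cN)=\mu(\cN)<\infty$, the set $\cN$ is invariant up to a null set. The open region $\cN'$ between $\gamma$ and $\Gamma_*$ is $\cN$ in case (a) and $\cN\cup(\cA\setminus\cV)$ in case (b), so it too is invariant up to a null set. The open sets $\cN'$ and $T\cN'$ therefore have the same closure in $\cA$. Each is the interior of its closure, so they coincide. Hence the boundary $\Gamma_*$ of $\cN'$ is invariant.
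\end{proof}

Let $(\alpha,\beta)\in\Gamma_*$. Its preimage under $T$ is $(\beta-\pi,\alpha)$, so $a=r(\alpha,\beta)=r(\alpha,\beta-\pi)$. Since $p$ is $\pi$-periodic, \eqref{radius} gives
\begin{align*}
(1+\cos\omega)\,a&=p(\beta)-p(\alpha)\cos\omega-p'(\alpha)\sin\omega,\\
(1-\cos\omega)\,a&=p(\beta)+p(\alpha)\cos\omega+p'(\alpha)\sin\omega.
\end{align*}
Adding these, we obtain $a=p(\beta)$. The same equality at the point $T(\alpha,\beta)=(\beta,\alpha+\pi)$ reads $b=p(\alpha)$. Hence
$$
\tau\psi=G=p(\beta)b-p(\alpha)a=0\quad\text{on }\Gamma_*.
$$

Let $\cU$ be the component of $\cA\setminus\Gamma_*$ adjacent to $\omega=0$ in case (a) and to $\omega=\pi$ in case (b). It lies in $\cV$, so $T$ has no conjugate points in it. Both $G$ and $\psi$ vanish on $\partial\cU$. Lemma \ref{Hopf} and \eqref{even} now give
$$
\iint_{\cU}(\tau'\psi)^2\,d\alpha\,d\beta\le0.
$$
So $\psi=0$ on $\cU$, and $\gamma$ is an ellipse by Lemma \ref{ellipse}.

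\end{document}
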